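\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{con}{Condition}[section]
\numberwithin{equation}{section}

\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mF{{\mathbb F}}
\def\mN{{\mathbb N}}
\def\mR{{\mathbb R}}
\def\mV{{\mathbb V}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cZ{{\mathcal Z}}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\dist}{dist}

\title{\bf A Short Proof of Well-posedness for Stochastic 2D Hydrodynamics type Systems with Multiplicative L\'evy Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

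\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper gives a short proof of the theorem of Peng, Yang and Zhai on existence and uniqueness for abstract 2D hydrodynamical equations driven by multiplicative L\'evy noise. As in their work, the noise coefficients satisfy only mean-square Lipschitz and growth conditions, and may depend on the gradient of the solution up to the sharp threshold. We cut off the nonlinearity so that it becomes globally Lipschitz, and show that the resulting solutions are Cauchy in probability on the whole time interval. The main point is that the error between two cut-off levels is controlled by the \emph{smaller} of the two dissipation rates. For such a minimum, the basic energy bound is a sufficient substitute for uniform integrability. No local solutions, continuation argument, weak limits or higher moments are needed.
\end{abstract}

\section{Introduction}

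For a stochastic partial differential equation driven by Wiener noise, a linear growth bound on the noise coefficient usually yields moments of order higher than two. For jump noise this is false: a square integrable L\'evy process need not have any higher moment. The difference matters for the 2D Navier-Stokes equations and related models. Their nonlinear term satisfies
$$
\|B(u,u)\|_{V'}^2\leq C|u|^2\|u\|^2
$$
(the notation is fixed in Section \ref{Sec 2}), and the second-moment energy estimate does not control the expectation of the right-hand side.

Early results therefore imposed extra conditions on the jump coefficient $G$. Dong and Xie \cite{DX} approximated the noise by noises of finite intensity and required uniform control of the small jumps. The Galerkin and local monotonicity method, used for Wiener noise in \cite{MS,CM}, was extended to jump noise in \cite{BHZ,BLZ} under a condition such as
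$$
\int_{\cZ}|G(t,v,z)|^4\nu(dz)\leq C(1+|v|^4).
$$
A fourth-moment condition also appears in the recent existence proof in \cite{GS}.

A second approach constructs a local solution and then continues it. In this way Brze\'zniak, Peng and Zhai \cite{BPZ} removed the extra conditions for the Navier-Stokes equations when the noise does not depend on the gradient. Peng, Yang and Zhai \cite{PYZ} obtained the general result, which is Theorem \ref{thm main} below. They use two cut-offs, one on $|u(t)|$ and one keeping $\int_0^t\|u\|^2ds$ small. After a case-by-case estimate of the nonlinear term, they prove convergence of an iteration scheme. They then restart the equation at successive stopping times and remove the two cut-offs in turn. Bechtel, Germ and Veraar \cite{BGV}, extending Agresti and Veraar \cite{AV}, developed a second-moment theory for a much wider class of drifts. Their proof also goes from local to global, through maximal regularity, a truncated fixed point problem, maximal solutions and blow-up criteria.

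The purpose of this paper is to prove the theorem of \cite{PYZ} without any local theory. We use a single cut-off, acting at each fixed time on the norm $|u(t)|_Q$, which is the $L^4$ norm in the Navier-Stokes case. The equation cut off at level $n$ has globally Lipschitz coefficients, and one contraction gives its solution $u_n$ on all of $[0,T]$. Such a cut-off cannot be removed by stopping, since $|u_n(t)|_Q$ may be unbounded near $t=0$ and after each jump. We compare two levels directly instead. If $\alpha_n(t)\in[0,1]$ denotes the factor in front of $B(u_n,u_n)$, then the distance in probability between $u_n$ and $u_m$ is controlled by
\begin{equation}\label{eq intro}
\mE\int_0^T|\alpha_n-\alpha_m|\,\min\big\{\|u_n\|^2,\|u_m\|^2\big\}\,dt .
\end{equation}
The energy estimate shows that $\alpha_n\to1$ and that $\|u_n\|^2$ is bounded in $L^1([0,T]\times\Omega)$. A bounded sequence in $L^1$ may concentrate. However, along a subsequence, two widely separated terms concentrate at different heights, so their minimum does not. Hence \eqref{eq intro} is small and $(u_n)$ is Cauchy. The same comparison gives uniqueness.

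Most of the individual tools are known. Cut-offs of this type define the globally modified Navier-Stokes equations of Caraballo, Real and Kloeden \cite{CRK}. The $L^4$ version appears in Menaldi and Sritharan \cite{MS} and in Kinra and Mohan \cite{KM}; the latter remove it by compactness for the deterministic 3D equations. Lemma \ref{lem energy} combines the exponential weight of Schmalfuss \cite{Sch} with Lenglart's argument \cite{Len}, and both devices are also used in \cite{PYZ}. Lemma \ref{lem min} is a variant of the truncation argument behind the Kadec-Pe{\l}czy\'nski splitting lemma \cite{KP} and Chacon's biting lemma \cite{BC}. Existence proofs that show directly that approximations are Cauchy can be found in \cite{Kry,GZ}. What is new, to the best of our knowledge, is the use of the minimum in \eqref{eq intro}, together with Lemma \ref{lem min}, to remove the cut-off. Beyond basic stochastic integration, the only result we quote is It\^o's formula for the square of the norm.

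Section \ref{Sec 2} contains the assumptions and the statement of the theorem, and Section \ref{Sec 3} contains the proof.

\section{Preliminaries and Main Result}\label{Sec 2}

We work in the setting of \cite{PYZ}. Fix $T>0$ and a filtered probability space $(\Omega,\cF,\mF=\{\cF_t\}_{t\geq0},\mP)$ with the usual conditions. It carries a cylindrical $\mF$-Wiener process $W$ on a separable Hilbert space $K$. It also carries a time homogeneous $\mF$-Poisson random measure $\eta$ on a measurable space $(\cZ,\cB(\cZ))$, with $\sigma$-finite intensity $\nu$. Put $\widetilde\eta(dz,dt)=\eta(dz,dt)-\nu(dz)dt$.

Let $H$ be a real separable Hilbert space with norm $|\cdot|$, and let $\cA$ be a positive self-adjoint operator on $H$. The space $V=\mathrm{dom}(\cA^{1/2})$ has the norm $\|v\|=|\cA^{1/2}v|$. Positivity is understood as $\cA\geq cI$ for some $c>0$, so that $V\subset H\subset V'$ with continuous embeddings; the case $c=0$ is covered by Remark \ref{Rem c0}. We write $\langle\cdot,\cdot\rangle$ both for the inner product of $H$ and for the pairing of $V'$ with $V$. The equation under study is
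\begin{equation}\label{eq main}
\left\{
\begin{aligned}
&du(t)+\cA u(t)dt+B(u(t),u(t))dt\\
&\qquad=f(t)dt+\int_{\cZ}G(t,u(t-),z)\widetilde\eta(dz,dt)+\Psi(t,u(t))dW(t),\\
&u(0)=u_0 .
\end{aligned}
\right.
\end{equation}

\begin{con}\label{con B}
The map $B:V\times V\to V'$ is bilinear and continuous. There are a Banach space $(Q,|\cdot|_Q)$ with $V\subset Q\subset H$ and constants $a_0,b>0$ such that, for all $u,v,w\in V$,
\begin{itemize}
\item[(B1)] $\langle B(u,v),w\rangle=-\langle B(u,w),v\rangle$;
\item[(B2)] $|v|_Q^2\leq a_0|v|\,\|v\|$;
\item[(B3)] $|\langle B(u,v),w\rangle|\leq b\,|u|_Q\|v\|\,|w|_Q$.
\end{itemize}
\end{con}

\begin{Rem}
From (B1) and (B3) we get
\begin{equation}\label{eq B}
\langle B(u,v),v\rangle=0,\qquad \|B(u,v)\|_{V'}\leq b\,|u|_Q|v|_Q,\qquad u,v\in V.
\end{equation}
Examples include the 2D Navier-Stokes and MHD equations, the 3D Leray $\alpha$-model and shell models of turbulence; see \cite[Section 2.1]{CM}.
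\end{Rem}

\begin{definition}\label{def sol}
A solution of \eqref{eq main} is an $\mF$-adapted process $u$ with paths in $D([0,T],H)\cap L^2([0,T],V)$ a.s., such that for every $t\in[0,T]$ the integrated form of \eqref{eq main} holds a.s.\ in $V'$. Here $D([0,T],H)$ is the space of $H$-valued c\`adl\`ag paths.
\end{definition}

Let $\cL_2=\cL_2(K,H)$ be the space of Hilbert-Schmidt operators from $K$ to $H$.

\begin{con}\label{con G}
The maps $G:[0,T]\times H\times\cZ\to H$ and $\Psi:[0,T]\times H\to\cL_2$ are measurable. For some constants $L_1,\dots,L_5\geq0$ and all $t\in[0,T]$, $u,v\in V$,
\begin{itemize}
\item[(H1)] $\displaystyle\|\Psi(t,u)-\Psi(t,v)\|_{\cL_2}^2+\int_{\cZ}|G(t,u,z)-G(t,v,z)|^2\nu(dz)\leq L_1|u-v|^2+L_2\|u-v\|^2$;
\item[(H2)] $\displaystyle\|\Psi(t,v)\|_{\cL_2}^2+\int_{\cZ}|G(t,v,z)|^2\nu(dz)\leq L_3+L_4|v|^2+L_5\|v\|^2$;
\item[(H3)] $L_2<2$ and $L_5<2$.
\end{itemize}
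\end{con}

\begin{thm}[Peng, Yang and Zhai \cite{PYZ}]\label{thm main}
Let Conditions \ref{con B} and \ref{con G} hold. Let $f\in L^2([0,T],V')$, and let $u_0$ be an $\cF_0$-measurable $H$-valued random variable with $\mE|u_0|^2<\infty$. Then \eqref{eq main} has a solution $u$, unique up to indistinguishability, and
$$
\sup_{t\in[0,T]}\mE|u(t)|^2+\mE\int_0^T\|u(t)\|^2dt<\infty .
$$
\end{thm}

\begin{Rem}
(H3) is the classical stochastic parabolicity condition, and a standard example shows that the value $2$ cannot be allowed. Let $\cA e_k=ke_k$ for an orthonormal basis $(e_k)_{k\geq1}$. Let $B$, $f$ and $G$ vanish, and take $K=\mR$ and $\Psi(t,v)=\sqrt2\cA^{1/2}v$ on $V$, so that $L_2=L_5=2$. The coordinates of a solution satisfy $dx_k=-kx_kdt+\sqrt{2k}\,x_kdW$, so $\mE x_k(t)^2$ is constant. Thus $\mE\int_0^T\|u\|^2dt=\infty$ for every $u_0\in H\setminus V$.
\end{Rem}

\section{Proof of Theorem \ref{thm main}}\label{Sec 3}

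The assumptions of Theorem \ref{thm main} are in force throughout this section.

\medskip
\noindent{\bf Notations:}

Write $B(u)=B(u,u)$, and define $\kappa\in(0,\frac23]$ by
$$
L_2\vee L_5=2-3\kappa .
$$
The path space $\Upsilon=D([0,T],H)\cap L^2([0,T],V)$ is complete for the norm given by
$$
\|y\|_\Upsilon^2=\sup_{t\in[0,T]}\Big(|y(t)|^2+\kappa\int_0^t\|y(s)\|^2ds\Big).
$$
By \eqref{eq B} and (B2), $B(y)\in L^2([0,T],V')$ for every $y\in\Upsilon$. For adapted processes with paths in $\Upsilon$, convergence in probability is described by the metric
$$
\dist(u,v)=\mE\big[1\wedge\|u-v\|_\Upsilon\big].
$$
The abbreviation ``a.e.'' refers to $dt\otimes\mP$. An adapted process $u$ with paths in $\Upsilon$ agrees a.e.\ with the predictable $V$-valued process $u(t-)\mathbf 1_{\{u(t-)\in V\}}$, and we use this version in all integrands. The Hilbert space of predictable elements of $L^2([0,T]\times\Omega,V)$ is denoted by $\mV$.

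The two noises are treated together. An \emph{integrand} is a pair $g=(g_1,g_2)$ of predictable maps $g_1:[0,T]\times\Omega\to\cL_2$ and $g_2:[0,T]\times\Omega\times\cZ\to H$ such that $\int_0^T|g|_*^2dt<\infty$ a.s. Here and below,
$$
|g|_*^2=\|g_1\|_{\cL_2}^2+\int_{\cZ}|g_2(z)|^2\nu(dz),\qquad
\int_0^tg\,dM=\int_0^tg_1\,dW+\int_0^t\!\!\int_{\cZ}g_2\,\widetilde\eta(dz,ds).
$$
With $\sigma(v)=(\Psi(t,v),G(t,v,\cdot))$, the left-hand sides of (H1) and (H2) are $|\sigma(u)-\sigma(v)|_*^2$ and $|\sigma(v)|_*^2$.

We use the following case of the theorem of Gy\"ongy and Krylov \cite{GK}.

\medskip
\noindent{\bf It\^o's formula.} {\it Let $w_0\in L^2(\Omega,\cF_0;H)$ and let $g$ be an integrand. Let $w$ and $a$ be progressively measurable processes with paths in $L^2([0,T],V)$ and $L^2([0,T],V')$ respectively, such that
\begin{equation}\label{eq w}
w(t)=w_0+\int_0^ta\,ds+\int_0^tg\,dM\qquad\text{a.e.}
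\end{equation}
Then the right-hand side, again denoted by $w$, has paths in $\Upsilon$ a.s., and
\begin{equation}\label{eq Ito}
|w(t)|^2=|w_0|^2+\int_0^t\big(2\langle a,w\rangle+|g|_*^2\big)ds+N(t),\qquad t\in[0,T],
\end{equation}
where $N$ is a c\`adl\`ag local martingale with $N(0)=0$.}

\medskip
Explicitly, $N(t)=2\int_0^t\langle w(s-),dY(s)\rangle+[Y]_t-\int_0^t|g|_*^2ds$, where $Y=\int_0^\cdot g\,dM$ and $[Y]$ is its scalar quadratic variation.

\medskip
\noindent{\bf Main ideas:}

For a predictable process $\alpha$ with values in $[0,1]$, consider
\begin{equation}\label{eq alpha}
du+\cA u\,dt+\alpha B(u)\,dt=f\,dt+\sigma(u)\,dM,\qquad u(0)=u_0 .
\end{equation}
Solutions are understood as in Definition \ref{def sol}, and \eqref{eq main} is the case $\alpha\equiv1$. The proof has three steps.

{\it Step 1: Cut-off.} A contraction gives pairs $(u_n,\alpha_n)$ that satisfy \eqref{eq alpha} on $[0,T]$, with $\alpha_n=1$ wherever $|u_n|_Q\leq n$ (Proposition \ref{prop cut}).

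{\it Step 2: Comparison.} All solutions of \eqref{eq alpha} obey the same energy bound, and the distance between two of them is controlled by a quantity of the form \eqref{eq intro} (Proposition \ref{prop comp}).

{\it Step 3: Convergence.} An elementary fact about bounded sequences in $L^1$ (Lemma \ref{lem min}) then shows that $(u_n)$ is Cauchy. Its limit solves \eqref{eq main}.

\medskip
We begin with the form in which It\^o's formula will always be used.

\begin{lemma}\label{lem energy}
Let $w$ be as in It\^o's formula. Let $\rho,p,h$ be nonnegative progressively measurable processes with paths in $L^1([0,T])$ such that
$$
2\langle a,w\rangle+|g|_*^2+p\leq\rho|w|^2+h\qquad\text{a.e.}
$$
Put
$$
\Gamma(t)=e^{-\int_0^t\rho\,ds},\qquad X(t)=\Gamma(t)|w(t)|^2+\int_0^t\Gamma p\,ds,\qquad D=\mE|w_0|^2+\mE\int_0^T\Gamma h\,ds .
$$
Then $\sup_{t\leq T}\mE X(t)\leq D$ and $\mE\sup_{t\leq T}X(t)^{1/2}\leq2D^{1/2}$.
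\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem energy}]
By \eqref{eq Ito} and the product rule,
$$
0\leq X(t)\leq|w_0|^2+\int_0^t\Gamma h\,ds+\int_0^t\Gamma\,dN .
$$
Localizing the last term and applying Fatou's lemma, we get $\mE X(\tau)\leq D$ for every stopping time $\tau\leq T$. This includes the first claim. For $r>0$ take $\tau=T\wedge\inf\{t:X(t)>r^2\}$. By right continuity, $X(\tau)\geq r^2$ on $\{\sup_tX(t)>r^2\}$. Hence $\mP(\sup_tX(t)^{1/2}>r)\leq1\wedge(D/r^2)$, and integration over $r>0$ gives the second claim.
\end{proof}

For $n\geq1$ and $v\in V$, set
$$
\pi_nv=\frac{n}{n\vee|v|_Q}\,v,\qquad B_n(v)=B(\pi_nv)=\Big(\frac{n}{n\vee|v|_Q}\Big)^2B(v).
$$
Clearly $|\pi_nv|_Q\leq n$. If $r=n\vee|u|_Q$ and $s=n\vee|v|_Q$, then $|r-s|\leq|u-v|_Q$ and $\pi_nu-\pi_nv=\frac nr\big(u-v+\frac{s-r}{s}v\big)$. Therefore $|\pi_nu-\pi_nv|_Q\leq2|u-v|_Q$, and \eqref{eq B} gives
\begin{equation}\label{eq Bn}
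\|B_n(v)\|_{V'}\leq bn^2,\qquad\|B_n(u)-B_n(v)\|_{V'}\leq4bn\,|u-v|_Q .
\end{equation}

\begin{proposition}\label{prop cut}
For every $n\geq1$ there is a solution $u_n$ on $[0,T]$ of
\begin{equation}\label{eq cut}
du_n+\cA u_n\,dt+B_n(u_n)\,dt=f\,dt+\sigma(u_n)\,dM,\qquad u_n(0)=u_0 .
\end{equation}
Thus $u_n$ solves \eqref{eq alpha} with $\alpha=\alpha_n:=n^2/(n\vee|u_n|_Q)^2$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop cut}]
Given $v\in\mV$, put $\varphi=f-B_n(v)$ and $g=\sigma(v)$. By \eqref{eq Bn} and (H2), $\mE\int_0^T(\|\varphi\|_{V'}^2+|g|_*^2)dt<\infty$. So the linear equation
\begin{equation}\label{eq lin}
dy+\cA y\,dt=\varphi\,dt+g\,dM,\qquad y(0)=u_0,
\end{equation}
has a unique solution $y=:\Theta v\in\mV$, with paths in $\Upsilon$.

This is classical, and we recall the reason. The spectral projections $P_k=\mathbf 1_{[0,k]}(\cA)$ are contractions on $H$ and on $V'$, and converge strongly to the identity in both. Since $\cA$ is bounded on $P_kV'=P_kH\subset V$, variation of constants gives a solution $y_k\in\mV$ for the data $(P_ku_0,P_k\varphi,P_kg)$. Lemma \ref{lem energy} with $\rho=0$ yields
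$$
\mE\int_0^T\|y_k-y_l\|^2dt\leq\mE|(P_k-P_l)u_0|^2+\mE\int_0^T\big(\|(P_k-P_l)\varphi\|_{V'}^2+|(P_k-P_l)g|_*^2\big)dt .
$$
By dominated convergence, $(y_k)$ converges in $\mV$. The limit satisfies the integrated form of \eqref{eq lin} a.e., and It\^o's formula provides its version with paths in $\Upsilon$. The same estimate gives uniqueness.

It remains to find a fixed point of $\Theta$. For $v_1,v_2\in\mV$ put $v=v_1-v_2$ and $w=\Theta v_1-\Theta v_2$. Then $w$ satisfies \eqref{eq w} with $w_0=0$, $a=-\cA w-B_n(v_1)+B_n(v_2)$ and $g=\sigma(v_1)-\sigma(v_2)$. By \eqref{eq Bn}, (H1), (B2) and Young's inequality, there is a constant $C_n>0$ such that
\begin{equation}\label{eq contr}
\begin{aligned}
2\langle a,w\rangle+|g|_*^2&\leq-2\|w\|^2+8bn|v|_Q\|w\|+L_1|v|^2+(2-3\kappa)\|v\|^2\\
&\leq-(2-\kappa)\|w\|^2+(2-2\kappa)\|v\|^2+C_n|v|^2 .
\end{aligned}
\end{equation}
Set $\theta=\frac{2-2\kappa}{2-\kappa}\in(0,1)$, $\lambda=C_n/\theta$ and $q(x)=\lambda|x|^2+(2-\kappa)\|x\|^2$. Then \eqref{eq contr} reads
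$$
2\langle a,w\rangle+|g|_*^2+q(w)\leq\lambda|w|^2+\theta q(v),
$$
and Lemma \ref{lem energy} gives
$$
\mE\int_0^Te^{-\lambda t}q(w)\,dt\leq\theta\,\mE\int_0^Te^{-\lambda t}q(v)\,dt .
$$
So $\Theta$ is a strict contraction for an equivalent norm on $\mV$. Its fixed point solves \eqref{eq cut}.
\end{proof}

The next lemma is the source of the minimum in \eqref{eq intro}.

\begin{lemma}\label{lem B}
There is a constant $C_B=C_B(a_0,b,\kappa)$ such that, for all $u,v\in V$ and $\alpha,\beta\in[0,1]$, with $w=u-v$,
$$
2\big|\langle\alpha B(u)-\beta B(v),w\rangle\big|\leq\kappa\|w\|^2+C_B(1+|u|^2)\|u\|^2|w|^2+|\alpha-\beta|\big(\|u\|^2\wedge\|v\|^2\big).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem B}]
By \eqref{eq B}, $\langle B(x,u),w\rangle=\langle B(x,v),w\rangle$ for every $x\in V$. Hence
$$
\langle\alpha B(u)-\beta B(v),w\rangle=\langle B(\alpha u-\beta v,u),w\rangle=\langle B(\alpha u-\beta v,v),w\rangle .
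$$
Apply (B3) to both expressions and keep the smaller bound. With $\ell=\|u\|\wedge\|v\|$ and $\alpha u-\beta v=\beta w+(\alpha-\beta)u$, we obtain
\begin{align*}
2\big|\langle\alpha B(u)-\beta B(v),w\rangle\big|
&\leq2b\,\ell\,\big(|w|_Q+|\alpha-\beta|\,|u|_Q\big)|w|_Q\\
&\leq|\alpha-\beta|^2\ell^2+\big(2b\|u\|+b^2|u|_Q^2\big)|w|_Q^2\\
&\leq|\alpha-\beta|\,\ell^2+a_0b\big(2+a_0b|u|\big)\|u\|\,|w|\,\|w\| .
\end{align*}
The last line uses (B2). Young's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop comp}
Let $u$ solve \eqref{eq alpha}, and put $C_0=e^{L_4T}\big(\mE|u_0|^2+L_3T+\kappa^{-1}\int_0^T\|f\|_{V'}^2dt\big)$. Then
\begin{equation}\label{eq apriori}
\sup_{t\leq T}\mE\Big[|u(t)|^2+\kappa\int_0^t\|u\|^2ds\Big]\leq C_0,\qquad\mE\|u\|_\Upsilon\leq2C_0^{1/2}.
\end{equation}
If $v$ solves \eqref{eq alpha} with another predictable $[0,1]$-valued process $\beta$ in place of $\alpha$, then for every $R>0$,
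\begin{equation}\label{eq comp}
\dist(u,v)\leq\frac{2C_0^{1/2}}{R}+2e^{\gamma(R)/2}\Big(\mE\int_0^T|\alpha-\beta|\big(\|u\|^2\wedge\|v\|^2\big)dt\Big)^{1/2},
\end{equation}
where $\gamma(R)=L_1T+C_B(1+R^2)R^2/\kappa$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop comp}]
We apply Lemma \ref{lem energy} twice with $p=\kappa\|w\|^2$. Since $\Gamma$ is nonincreasing, this choice gives
\begin{equation}\label{eq X}
|w(t)|^2+\kappa\int_0^t\|w\|^2ds\leq e^{\int_0^T\rho\,ds}X(t),\qquad t\in[0,T].
\end{equation}

First take $w=u$. We have $\langle B(u),u\rangle=0$ and $2\langle f,u\rangle\leq\kappa\|u\|^2+\kappa^{-1}\|f\|_{V'}^2$. By (H2) and $L_5+2\kappa\leq2$, the lemma applies with
$$
\rho=L_4,\qquad h=L_3+\kappa^{-1}\|f\|_{V'}^2 .
$$
Together with \eqref{eq X}, it gives \eqref{eq apriori}.

Next take $w=u-v$, so that $w_0=0$, $a=-\cA w-\alpha B(u)+\beta B(v)$ and $g=\sigma(u)-\sigma(v)$. By Lemma \ref{lem B}, (H1) and $L_2+2\kappa\leq2$, Lemma \ref{lem energy} applies with
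$$
\rho=L_1+C_B(1+|u|^2)\|u\|^2,\qquad h=|\alpha-\beta|\big(\|u\|^2\wedge\|v\|^2\big).
$$
On the event $\{\|u\|_\Upsilon\leq R\}$ we have $\int_0^T\rho\,ds\leq\gamma(R)$. So \eqref{eq X} yields
$$
\dist(u,v)\leq\mP(\|u\|_\Upsilon>R)+e^{\gamma(R)/2}\,\mE\sup_{t\leq T}X(t)^{1/2}.
$$
Now \eqref{eq comp} follows from Markov's inequality, \eqref{eq apriori} and Lemma \ref{lem energy}.
\end{proof}

The last ingredient involves only measure theory.

\begin{lemma}\label{lem min}
Let $\mu$ be a finite measure. Let $F_n\geq0$ and $0\leq\alpha_n\leq1$ be measurable functions with $\sup_n\int F_n\,d\mu<\infty$ and $\int(1-\alpha_n)\,d\mu\to0$. Then there is an infinite set $J\subset\mN$ such that
$$
\lim_{n\to\infty}\ \limsup_{J\ni m\to\infty}\int|\alpha_n-\alpha_m|\,(F_n\wedge F_m)\,d\mu=0 .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem min}]
By a diagonal argument, choose $J$ so that $c_k=\lim_{J\ni m\to\infty}\int(F_m\wedge k)\,d\mu$ exists for every $k\in\mN$. The numbers $c_k$ increase to a finite limit $c_\infty$. For integers $j\leq k$,
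$$
F_n\wedge F_m\leq F_m\wedge k+(F_n-k)^+\leq j+(F_m\wedge k-F_m\wedge j)+(F_n-k)^+ .
$$
The three terms on the right are nonnegative. Multiply by $|\alpha_n-\alpha_m|\leq1$, integrate, and let $m\to\infty$ in $J$:
$$
\limsup_{J\ni m\to\infty}\int|\alpha_n-\alpha_m|\,(F_n\wedge F_m)\,d\mu\leq j\int(1-\alpha_n)\,d\mu+(c_\infty-c_j)+\int(F_n-k)^+d\mu .
$$
Let $k\to\infty$, then $n\to\infty$, and finally $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Every solution of \eqref{eq main} solves \eqref{eq alpha} with $\alpha\equiv1$, so the moment bound follows from \eqref{eq apriori}. For two solutions, \eqref{eq comp} with $\alpha\equiv\beta\equiv1$ and $R\to\infty$ gives $\dist(u,v)=0$. This proves uniqueness.

For existence, take $u_n$ and $\alpha_n$ from Proposition \ref{prop cut}. By \eqref{eq apriori}, the functions $F_n=\|u_n\|^2$ are bounded in $L^1(dt\otimes\mP)$. Moreover, $1-\alpha_n\leq\mathbf 1_{\{|u_n|_Q>n\}}\leq n^{-2}|u_n|_Q^2\leq a_0c^{-1/2}n^{-2}F_n$. Therefore
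\begin{equation}\label{eq alphan}
\sum_{n\geq1}\mE\int_0^T(1-\alpha_n)\,dt<\infty .
\end{equation}
So Lemma \ref{lem min} applies with $\mu=dt\otimes\mP$. With the set $J$ that it provides, put
$$
\varepsilon_n=\limsup_{J\ni m\to\infty}\dist(u_n,u_m).
$$
By \eqref{eq comp}, $\limsup_n\varepsilon_n\leq2C_0^{1/2}/R$ for every $R>0$, so $\varepsilon_n\to0$. The triangle inequality gives $\dist(u_n,u_l)\leq\varepsilon_n+\varepsilon_l$. Thus $(u_n)$ is Cauchy.

Choose a subsequence with $\sum_k\dist(u_{n_k},u_{n_{k+1}})<\infty$. Then $\sum_k\|u_{n_k}-u_{n_{k+1}}\|_\Upsilon<\infty$ a.s., so this subsequence converges a.s.\ in $\Upsilon$ to an adapted process $u$. Fix $t\in[0,T]$ and pass to the limit along the subsequence in the integrated form of \eqref{eq cut}.
\begin{itemize}
\item Almost surely, $u_n(t)\to u(t)$ in $H$ and $\cA u_n\to\cA u$ in $L^2([0,T],V')$.
\item By \eqref{eq alphan}, $\alpha_n\to1$ a.e. Since $B$ is bilinear and continuous,
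$$
\|\alpha_nB(u_n)-B(u)\|_{V'}\leq C\big(\|u_n\|+\|u\|\big)\|u_n-u\|+(1-\alpha_n)\|B(u)\|_{V'} .
$$
By the Cauchy-Schwarz inequality and dominated convergence, $B_n(u_n)=\alpha_nB(u_n)\to B(u)$ in $L^1([0,T],V')$ a.s.
\item Put $g_n=\sigma(u_n)-\sigma(u)$. By (H1), $\int_0^T|g_n|_*^2ds\to0$ a.s. Hence $\int_0^tg_n\,dM\to0$ in probability, as one sees by stopping when $\int_0^\cdot|g_n|_*^2ds$ reaches $1$ and using the It\^o isometry.
\end{itemize}
Thus $u$ is a solution of \eqref{eq main}.
\end{proof}

\begin{Rem}\label{Rem c0}
Suppose only that $\cA\geq0$, and give $V$ the graph norm. Replace $\cA$ by $\cA+I$. This enlarges $\|\cdot\|$, so Conditions \ref{con B} and \ref{con G} hold with the same constants, and it adds the term $u\,dt$ to the right-hand side of \eqref{eq main}. In Proposition \ref{prop cut} we then take $\varphi=f-B_n(v)+v$. The first line of \eqref{eq contr} gains $2|v|\,\|w\|$, which only changes $C_n$. In Proposition \ref{prop comp}, $L_1$ and $L_4$ become $L_1+2$ and $L_4+2$. The new term passes to the limit because $u_n\to u$ in $\Upsilon$, so the theorem holds in this case too.
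\end{Rem}

\end{document}
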